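\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{llemma}[ltheorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uf}{\mathrm{uf}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[Local traces and injectivity of the comparison map]{Local traces on uniform Roe algebras and injectivity of the comparison map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Krutoy's theorem that the $0$th comparison map $H_0^{\uf}(X;\Z)\to K_0(C^*_u(X))$ is injective for every uniformly locally finite metric space $X$, and split injective when $X$ is coarsely connected. The proof uses no rigidity theorem. It writes down a bounding chain, namely the entrywise product of an operator with the transpose of its inverse.

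The same formula shows that the map splits for every $X$. We also give a short proof of bijective rigidity, so that both sides of Krutoy's equivalence between rigidity and injectivity are established directly.
\end{abstract}

\maketitle

\section*{Introduction}

Coarse geometry keeps only those features of a metric space that remain visible from far away. Its basic objects are the \emph{uniformly locally finite} spaces, such as finitely generated groups with word metrics. Such a space $X$ has a homology theory, the uniformly finite homology of Block and Weinberger~\cite{BW}, and a $C^*$-algebra, the uniform Roe algebra $C^*_u(X)$. Sending a subset $A\subset X$ to the projection onto $\ell^2(A)$ defines the \emph{$0$th comparison map}
\[
  \alpha_0\colon H_0^{\uf}(X;\Z)\longrightarrow K_0(C^*_u(X)).
\]

Both invariants come from the coarse groupoid $\mathcal G$ of Skandalis, Tu and Yu~\cite{STY}: there are canonical isomorphisms $H_*(\mathcal G;\Z)\cong H_*^{\uf}(X;\Z)$ and $C^*_r(\mathcal G)\cong C^*_u(X)$; see \cite[Theorem G]{BDGW} and \cite[Proposition 10.29]{Roe}. In this language $\alpha_0$ is the degree zero part of the relation between homology and $K$-theory proposed in Matui's HK conjecture~\cite{Matui}. B\"onicke, Dell'Aiera, Gabe and Willett~\cite{BDGW} proved that it is split injective for spaces of small asymptotic dimension.

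The general case was reached through rigidity. Baudier, Braga, Farah, Khukhro, Vignati and Willett~\cite{BBFKVW} showed that an isomorphism $\Phi\colon C^*_u(X)\to C^*_u(Y)$ induces a coarse equivalence $f_\Phi\colon X\to Y$. Using Higson coronas, Vignati~\cite{Vignati} proved that $f_\Phi$ is close to a bijection. Zhang~\cite{Zhang} then extended bijective rigidity to uniformly locally finite coarse spaces that need not be metrisable. The link with $\alpha_0$ is \cite[Lemma A]{Krutoy}.

\begin{theorem}[Krutoy, 2026]\label{thm:Krutoy}
Let $\mathcal C$ be a collection of uniformly locally finite metric spaces that is closed under subspaces and under the doublings $X\mapsto X\times\{1,\dots,n\}$. The following conditions are equivalent:
\begin{enumerate}
\item $\alpha_0$ is injective for every space in $\mathcal C$;
\item for all $X,Y\in\mathcal C$ and every isomorphism $\Phi\colon C^*_u(X)\to C^*_u(Y)$, the map $f_\Phi$ is close to a bijective coarse equivalence.
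\end{enumerate}
\end{theorem}

\noindent Krutoy combined this with Vignati's theorem to conclude that $\alpha_0$ is always injective.

\subsection*{Main results}

We replace that route by one identity. View a bounded operator $a$ on $\ell^2(X)\otimes\C^n$ as a matrix of blocks $a_{xy}\in M_n(\C)$, and define its \emph{local trace} to be the bounded function
\[
  \tr(a)\colon X\to\R,\qquad \tr(a)(x)=\re\Tr(a_{xx}).
\]

\begin{llemma}\label{A}
Let $s,t$ be bounded operators on $\ell^2(X)\otimes\C^n$, and suppose that $t$ has controlled propagation. Then $c(x,y)=\re\Tr(t_{xy}s_{yx})$ is a real uniformly finite $1$-chain, and
\[
  \partial c=\tr(st)-\tr(ts).
\]
\end{llemma}

Nothing is assumed about the propagation of $s$. We may therefore take $s$ to be the inverse of $t$, and this yields the following result, which is \cite[Theorem B]{Krutoy}.

\begin{ltheorem}\label{B}
For every uniformly locally finite metric space $X$, the comparison map $\alpha_0$ is injective. If $X$ is coarsely connected, then $\alpha_0$ is split injective.
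\end{ltheorem}

The only other ingredient is Whyte's comparison of integer and real coefficients~\cite{Whyte}, which \cite{Krutoy} already needs for the splitting. We include its elementary proof as Lemma~\ref{lem:coefficients}.

The closest earlier argument is the last step of \cite{Zhang}. There a Murray--von Neumann equivalence is approximated by an invertible operator with controlled support, and a bijection is extracted from that support by checking Hall's condition on both sides. That argument can be adapted to prove injectivity. We make the same approximation, but then read off the chain from Lemma~\ref{A} instead of constructing a matching. When \emph{both} operators have controlled propagation, Lemma~\ref{A} is familiar from index theory; compare the character map in~\cite{Engel}. For finite matrices, the entrywise product of $t$ with the transpose of $t^{-1}$ is the relative gain array, whose rows and columns are known to sum to~$1$; see~\cite{JS}.

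To recover Theorem~\ref{thm:Krutoy} as well, we give a short proof of Vignati's theorem. Theorem~\ref{B} does not depend on it.

\begin{ltheorem}\label{C}
Let $X,Y$ be uniformly locally finite metric spaces and let $\Phi\colon C^*_u(X)\to C^*_u(Y)$ be an isomorphism. Then $f_\Phi$ is close to a bijective coarse equivalence.
\end{ltheorem}

Thus both conditions of Theorem~\ref{thm:Krutoy} hold for every collection $\mathcal C$, and in particular they are equivalent. Finally, Lemma~\ref{A} answers the question, left open in \cite[Section 1.3]{Krutoy}, of whether $\alpha_0$ always splits.

\begin{ltheorem}\label{D}
For every uniformly locally finite metric space $X$, the local trace induces a left inverse of $\alpha_0$.
\end{ltheorem}

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and compares integer with real coefficients. Section~\ref{sec:trace} proves Lemma~\ref{A} and Theorem~\ref{B}. A reader interested only in Krutoy's injectivity theorem can stop there. Section~\ref{sec:rigidity} proves Theorem~\ref{C} by averaging over signs, and Section~\ref{sec:consequences} proves Theorem~\ref{D}.

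\section{Preliminaries}\label{sec:prelim}

\subsection{Coarse geometry}

All metrics are denoted by $d$, and $B_R(x)$ is the closed ball. Throughout, $X$ and $Y$ are non-empty and \emph{uniformly locally finite}, meaning that $\sup_x|B_R(x)|<\infty$ for each $R$. Maps $f,g\colon X\to Y$ are \emph{close} if $\sup_x d(f(x),g(x))<\infty$. A map $f$ is \emph{coarse} if, for each $R$, the distance $d(f(x),f(x'))$ is bounded on the pairs with $d(x,x')\le R$. A \emph{bijective coarse equivalence} is a coarse bijection with coarse inverse.

An \emph{$R$-path} is a finite sequence of points in which consecutive points are at distance at most $R$. The classes of points joined by $R$-paths are the \emph{$R$-components}. The space is \emph{coarsely connected} if it has a single $R$-component for some $R$.

\subsection{Uniform Roe algebras and rigidity}

The \emph{support} of an operator $a$ is $\supp(a)=\{(y,x)\mid a_{yx}\neq0\}$. An operator on $\ell^2(X)\otimes\C^n$ has \emph{propagation at most $R$} if $d\le R$ on its support, and \emph{controlled propagation} if this holds for some $R$. The bounded operators of controlled propagation have norm closure $M_n(C^*_u(X))$; the case $n=1$ defines $C^*_u(X)$. We write $\one_A$ for the indicator function of $A$ and for the corresponding projection.

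Every isomorphism $\Phi\colon C^*_u(X)\to C^*_u(Y)$ has the form $\Phi(a)=UaU^*$ for a unitary $U\colon\ell^2(X)\to\ell^2(Y)$ \cite[Lemma 3.1]{SW}. The constructions of $f_\Phi$ in \cite{BBFKVW,MV,Krutoy} all select $f_\Phi(x)$ near a place where $U$ is large. Precisely, for some $r\ge0$ and $\eta>0$,
\begin{equation}\label{eq:induced}
  \bigl\|\one_{B_r(f_\Phi(x))}\,U\,\one_{B_r(x)}\bigr\|\ge\eta\qquad\text{for all }x\in X.
\end{equation}
This is the only property of $f_\Phi$ that we use.

\subsection{Uniformly finite homology}

Let $\Lambda$ be $\Z$ or $\R$. The group $C_1^{\uf}(X;\Lambda)$ of \emph{uniformly finite $1$-chains} consists of the bounded functions $c\colon X\times X\to\Lambda$ that are supported in $\{d\le R\}$ for some $R$. Put
\[
  \partial c(x)=\sum_y c(y,x)-\sum_y c(x,y),\qquad
  H_0^{\uf}(X;\Lambda)=\ell^\infty(X,\Lambda)/\partial C_1^{\uf}(X;\Lambda).
\]
We think of $c(x,y)$ as a flow along an edge from $x$ to $y$.

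Every $h\in\ell^\infty(X,\Z)$ equals $\tr(p)-\tr(q)$ for some $n$ and some projections $p,q\in M_n(\ell^\infty(X))$. The comparison map is given by
\[
  \alpha_0([h])=[p]-[q]\in K_0(C^*_u(X)).
\]
Since $C(\mathcal G^{(0)},\Z)=\ell^\infty(X,\Z)$ and $C_c(\mathcal G,\Z)=C_1^{\uf}(X;\Z)$, this is the usual comparison map $H_0(\mathcal G;\Z)\to K_0(C^*_r(\mathcal G))$ of the coarse groupoid.

The next lemma is essentially due to Whyte~\cite{Whyte}. Its first part is the classical rounding of flows by cancelling cycles; see, for instance,~\cite{KP}.

\begin{lemma}\label{lem:coefficients}
Let $\iota\colon H_0^{\uf}(X;\Z)\to H_0^{\uf}(X;\R)$ be the extension of scalars.
\begin{enumerate}
\item The map $\iota$ is injective.
\item Let $h\in\ell^\infty(X,\R)$. If, for some $R$, the sum of $h$ over each finite $R$-component is an integer, then $[h]$ lies in the image of $\iota$.
\end{enumerate}
In particular, $\iota$ is an isomorphism if $X$ is infinite and coarsely connected.
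\end{lemma}

\begin{proof}
In each part we seek a point of a compact product space that satisfies one closed condition for every $x\in X$. It suffices to satisfy the conditions for $x$ in a given finite set $F$.

(1) Let $c$ be a real chain with $\partial c$ integer-valued. We seek $c'\in\prod_{e\in X\times X}\{\lfloor c(e)\rfloor,\lceil c(e)\rceil\}$ with $\partial c'=\partial c$; any such $c'$ lies in $C_1^{\uf}(X;\Z)$. Consider the finitely many edges $(x,y)$, $x\ne y$, that meet $F$ and carry a non-integer value. No point of $F$ lies on exactly one of them, because $\partial c$ is an integer there. So, if there are any such edges, then they contain (ignoring orientations) a cycle or a path with both ends outside $F$. Push flow along it until the value on one of its edges first becomes an integer. This preserves $\partial c$ on $F$, keeps each value between its original floor and ceiling, and reduces the number of edges under consideration. When none is left, round the remaining values down; they do not affect $\partial c$ on $F$.

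(2) We seek $c\colon\{d\le R\}\to\R/\Z$ with $\partial c=h$ modulo $\Z$. Lifting its values to $[0,1)$ then gives a real chain with $h-\partial c$ integer-valued. Enlarge $F$ so that it contains every finite $R$-component that it meets. In each $R$-component choose a base point, outside $F$ if the component is infinite. For each $x\in F$, send the amount $h(x)$ along an $R$-path from the base point to $x$. The boundary of the resulting chain agrees with $h$ on $F$, except at the base points of finite components, where the error is an integer by hypothesis.
\end{proof}

\section{The local trace and injectivity of $\alpha_0$}\label{sec:trace}

\begin{proof}[Proof of Lemma~\ref{A}]
We have $|c|\le n\|t\|\|s\|$, and $c$ vanishes outside $\supp(t)$. Hence $c\in C_1^{\uf}(X;\R)$, and the following sums are finite:
\begin{align*}
  \sum_y c(y,x)&=\re\sum_y\Tr(s_{xy}t_{yx})=\tr(st)(x),\\
  \sum_y c(x,y)&=\re\sum_y\Tr(t_{xy}s_{yx})=\tr(ts)(x).\qedhere
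\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $\alpha_0([h])=0$, and write $h=\tr(p)-\tr(q)$ with projections $p,q\in M_n(\ell^\infty(X))$. After adding the same identity matrix to $p$ and $q$ as a direct summand, which does not change $h$, there is $v\in M_n(C^*_u(X))$ with $v^*v=p$ and $vv^*=q$.

Choose $t_0$ of controlled propagation with $\|v-t_0\|<1$. Then $t=qt_0p$ has controlled propagation, and $\|v-t\|=\|q(v-t_0)p\|<1$. As $v$ is a unitary from the range of $p$ onto the range of $q$, the operator $t$ is invertible between these ranges. Let $s$ be its inverse, extended by zero, so that $st=p$ and $ts=q$. Lemma~\ref{A} gives a real chain $c$ with
\[
  \partial c=\tr(p)-\tr(q)=h.
\]
By Lemma~\ref{lem:coefficients}(1), $[h]=0$ in $H_0^{\uf}(X;\Z)$. Thus $\alpha_0$ is injective.

If $X$ is finite, then $\alpha_0$ is the identity map of $\Z$. If $X$ is infinite and coarsely connected, then $H_0^{\uf}(X;\Z)\cong H_0^{\uf}(X;\R)$ is divisible, so every embedding of it into an abelian group splits.
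\end{proof}

\section{Bijective rigidity of uniform Roe algebras}\label{sec:rigidity}

Fix an isomorphism $\Phi\colon C^*_u(X)\to C^*_u(Y)$ and a unitary $U=(u_{yx})$ that implements it. Let $Z=\{\pm1\}^X\subset\ell^\infty(X)$, with the product topology and the Haar probability measure. The inclusion of $Z$ in $\mathcal B(\ell^2(X))$ is strongly continuous. For every $a\in\mathcal B(\ell^2(X))$, the weak integral $\int_Z zaz\,dz$ is the diagonal part of $a$.

Say that an operator is \emph{$\varepsilon$-supported in} a set $E$ of pairs if it is the sum of a bounded operator supported in $E$ and an operator of norm at most $\varepsilon$. Such operators form a convex set. This set is closed in the weak operator topology, being the sum of a closed subspace and a compact ball.

The first lemma is a case of \cite[Lemma 4.9]{BF}.

\begin{lemma}\label{lem:Baire}
For each $\varepsilon>0$ there is $R$ such that $UzU^*$ is $\varepsilon$-supported in $\{d\le R\}$ for all $z\in Z$.
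\end{lemma}

\begin{proof}
For $R\in\mathbb N$, let $Z_R$ be the set of $z$ for which $UzU^*$ is $\varepsilon/2$-supported in $\{d\le R\}$. These sets are closed and cover $Z$. By Baire's theorem, some $Z_R$ contains all $z$ with prescribed values on some finite set $F$. Every element of $Z$ differs from such a $z$ by one of the finitely many functions $a\colon F\to\{0,\pm2\}$, extended by zero. Increase $R$ until each $UaU^*$ is $\varepsilon/2$-supported in $\{d\le R\}$.
\end{proof}

The next statement is the key estimate of \cite{BBFKVW}. Random signs and phases were used for estimates of this kind in \cite{MV,Zhang}. Here a second moment suffices.

\begin{lemma}\label{lem:large}
There are $\kappa>0$ and a map $f\colon X\to Y$ with $|u_{f(x),x}|\ge\kappa$ for all $x\in X$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:Baire} for $\varepsilon=1/2$. Let $y\in Y$ and $B=B_R(y)$. The unit vector $UzU^*\delta_y=\sum_x z(x)\overline{u_{yx}}\,U\delta_x$ has norm at most $1/2$ outside $B$. Therefore
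\[
  \frac34\le\int_Z\|\one_BUzU^*\delta_y\|^2\,dz
  =\sum_x|u_{yx}|^2\,\|\one_BU\delta_x\|^2\le|B|\max_x|u_{yx}|^2,
\]
where we used $\sum_x\|\one_BU\delta_x\|^2=|B|$. Since $|B|$ is bounded independently of $y$, we obtain $\inf_y\max_x|u_{yx}|>0$. The same argument for $\Phi^{-1}$ gives $\inf_x\max_y|u_{yx}|>0$.
\end{proof}

Fix such a map $f$, and put $E_R=\{(y,x)\mid d(y,f(x))\le R\}$. Each row of $U$ is a unit vector, so the fibres of $f$ have at most $\kappa^{-2}$ points. One more average gives an approximation result of the type of \cite[Theorem 4.5]{MV}.

\begin{lemma}\label{lem:approx}
For each $\varepsilon>0$ there is $R$ such that $U$ is $\varepsilon$-supported in $E_R$.
\end{lemma}

\begin{proof}
The formula $V\delta_x=\delta_{f(x)}$ defines an operator with $\|V\|\le\kappa^{-1}$. The diagonal part $D$ of $U^*V$ has entries $\overline{u_{f(x),x}}$, so $\|D^{-1}\|\le\kappa^{-1}$. Hence
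\[
  U=U\Bigl(\int_Z zU^*Vz\,dz\Bigr)D^{-1}=\int_Z(UzU^*)\,VzD^{-1}\,dz.
\]
The operator $VzD^{-1}$ is supported in $E_0$ and has norm at most $\kappa^{-2}$. Take $R$ from Lemma~\ref{lem:Baire} for $\varepsilon\kappa^2$. Then each value of the last integrand is $\varepsilon$-supported in $E_R$. By convexity and weak closedness, so is the integral.
\end{proof}

Hall's theorem was used for bijective rigidity in \cite{WW,Vignati}. We apply it to an invertible approximant, following~\cite{Zhang}. We need the following form: \emph{if all degrees in a bipartite graph are finite, and every finite subset of either side has at least as many neighbours as elements, then the graph has a perfect matching.} (The theorem in \cite{Hall} gives an injection along edges in each direction, and the Cantor--Schr\"oder--Bernstein construction combines the two.)

\begin{proof}[Proof of Theorem~\ref{C}]
Choose $t$ supported in some $E_R$ with $\|U-t\|<1$. Then $t$ is invertible, and $\supp(t)$ is a bipartite graph with finite degrees. If $A\subset X$ is finite and $N(A)$ is its set of neighbours, then $t$ embeds $\ell^2(A)$ into $\ell^2(N(A))$, so $|A|\le|N(A)|$. Using $t^*$, the same holds for finite subsets of $Y$. A perfect matching gives a bijection $b\colon X\to Y$ with $d(b(x),f(x))\le R$ for all $x$.

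Let $W\delta_x=\delta_{b(x)}$. Since $b$ is close to $f$, Lemma~\ref{lem:approx} shows that the unitary $UW^*$ belongs to $C^*_u(Y)$. Hence $WC^*_u(X)W^*=C^*_u(Y)$. Given $S\ge0$, let $a\in C^*_u(X)$ be the matrix with entries $1$ on $\{d\le S\}$ and $0$ elsewhere. The matrix $WaW^*$ has entries in $\{0,1\}$ and is within $1/2$ of an operator of controlled propagation, so it has controlled propagation itself. Thus $b$ is coarse, and by symmetry so is $b^{-1}$.

Finally, let $r,\eta$ be as in \eqref{eq:induced}, and choose $t'$ supported in some $E_{R'}$ with $\|U-t'\|<\eta$. For each $x$ there are $x'\in B_r(x)$ and $y\in B_r(f_\Phi(x))$ with $t'_{yx'}\ne0$. Then
\[
  d(f_\Phi(x),b(x))\le r+R'+R+d(b(x'),b(x)),
\]
which is bounded because $b$ is coarse.
\end{proof}

\section{Consequences}\label{sec:consequences}

For an infinite finitely generated group $G$, Lemma~\ref{lem:coefficients} identifies $H_0^{\uf}(G;\Z)$ with the group of coinvariants $H_0(G;\ell^\infty(G,\R))$. Theorem~\ref{B} therefore embeds the latter as a direct summand of $K_0(\ell^\infty(G)\rtimes_rG)$, as in \cite[Corollary C]{Krutoy}.

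For a general space, $H_0^{\uf}(X;\Z)$ need not be divisible. We construct a left inverse of $\alpha_0$ by applying the local trace to suitable representatives of $K$-theory classes.

\begin{definition}
A projection $p\in M_n(C^*_u(X))$ is \emph{spectral} if $p=\one_{(1/2,\infty)}(t)$ for a self-adjoint operator $t$ of controlled propagation whose spectrum does not contain $1/2$.
\end{definition}

Projections of controlled propagation are spectral, and so are direct sums of spectral projections. Every projection $e\in M_n(C^*_u(X))$ is equivalent to a spectral one. Indeed, if $t$ is self-adjoint, has controlled propagation and satisfies $\|t-e\|<1/4$, then $1/2$ is not in its spectrum and $\|\one_{(1/2,\infty)}(t)-e\|<1/2$.

\begin{theorem}[Theorem~\ref{D}]
There is a homomorphism $\rho\colon K_0(C^*_u(X))\to H_0^{\uf}(X;\Z)$ such that $\iota\rho([p])=[\tr(p)]$ for every spectral projection $p$. It satisfies $\rho\circ\alpha_0=\operatorname{id}$.
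\end{theorem}

\begin{proof}
Write $\tau(a)=[\tr(a)]\in H_0^{\uf}(X;\R)$. Let $\mathcal A$ be the set of bounded operators $a$ on $\ell^2(X)\otimes\C^n$ such that $\tau(as)=\tau(sa)$ for all bounded $s$. By Lemma~\ref{A}, it contains the operators of controlled propagation. It is closed under products, since $\tau(aa's)=\tau(a'sa)=\tau(saa')$ for $a,a'\in\mathcal A$.

The set $\mathcal A$ also contains each spectral projection $p=\one_{(1/2,\infty)}(t)$, by a standard resolvent computation. Write $p=\frac1{2\pi i}\oint r_\lambda\,d\lambda$ with $r_\lambda=(\lambda-t)^{-1}$. Integrating the identity $[r_\lambda,s]=[t,r_\lambda sr_\lambda]$ gives
\[
  [p,s]=[t,s'],\qquad\text{where } s'=\frac1{2\pi i}\oint r_\lambda sr_\lambda\,d\lambda.
\]
Lemma~\ref{A}, applied to $s'$ and $t$, shows that $\tau(ps)=\tau(sp)$.

Now let $p,q$ be spectral projections with $v^*v=p$ and $vv^*=q$ for some $v\in M_n(C^*_u(X))$. Choose $t_0$ of controlled propagation with $\|v-t_0\|<1$. Then $a=qt_0p$ belongs to $\mathcal A$. As in the proof of Theorem~\ref{B}, there is a bounded $s$ with $sa=p$ and $as=q$, so $\tau(p)=\tau(q)$. Since $\tau$ is additive on direct sums, its values on spectral projections define a homomorphism
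\[
  \tau_*\colon K_0(C^*_u(X))\to H_0^{\uf}(X;\R),
\]
and $\tau_*\circ\alpha_0=\iota$ by the definition of $\alpha_0$.

If $t$ has propagation at most $R$, then $t$, and hence $p=\one_{(1/2,\infty)}(t)$, commutes with $\one_C$ for every $R$-component $C$. When $C$ is finite, the sum of $\tr(p)$ over $C$ is the rank of $p\one_C$, an integer. By Lemma~\ref{lem:coefficients}, $\tau_*$ takes values in the image of the injective map $\iota$, and we may set $\rho=\iota^{-1}\circ\tau_*$.
\end{proof}

\end{document}
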